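\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\calO}{\mathcal O}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Auto}{\mathrm{Aut}^+}
\newcommand{\halve}{\mathbf{Halve}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\rt}{root}
\DeclareMathOperator{\lcm}{lcm}

\title{Automorphism groups of maps by repeated halving}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kawarabayashi, Mohar, Nedela and Zeman showed that generators of the automorphism group of a map on a fixed surface can be computed in linear time.
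We give a short proof of their theorem, for orientable and non-orientable surfaces.
The algorithm repeats a single reduction, which keeps the group and removes at least half of the vertices.
When the reduction no longer applies, the group has a bounded number of orbits, and a direct search finds generators.
No classification of maps is needed, and no surface requires an algorithm of its own.
For a map $M$ of genus $g$ the running time is $\calO((g+1)^2\|M\|)$.
\end{abstract}

\section{Introduction}

A \emph{map} is a connected graph drawn without crossings on a closed surface so that it cuts the surface into open discs.
Loops and parallel edges are allowed.
Its \emph{automorphisms} are the symmetries of the resulting cell structure, including those that reverse orientation.
We give a new proof of the following theorem of Kawarabayashi, Mohar, Nedela and Zeman~\cite[Theorem~1.1]{KMNZ}, who state it with an unspecified computable function of $g$ in place of $(g+1)^2$.

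\begin{theorem}\label{thm:main}
Let $M$ be a map of size $\|M\|$ on an orientable or non-orientable surface of genus~$g$.
A generating set of $\Aut(M)$ can be computed deterministically in time $\calO((g+1)^2\|M\|)$.
\end{theorem}

\heading{Map isomorphism problem.}
An isomorphism of maps is determined by the image of one flag.
This gives a quadratic isomorphism test, which goes back to Weinberg~\cite{Wei}.
In the planar case, Hopcroft and Tarjan~\cite{HT} obtained time $\calO(n\log n)$ by partition refinement, and Hopcroft and Wong~\cite{HW} obtained linear time by shrinking the map and recording the removed parts in labels.
A linear-time test for bounded genus was announced by Kawarabayashi and Mohar~\cite{KM}.

\heading{Map automorphism problem.}
The closest work to ours is~\cite{KMNZ}; see~\cite{KMNZ2} for its published versions.
Our comparisons refer to the preprint.
It uses five local reductions, three of them in two variants.
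They are scheduled by priorities, and each must run in time proportional to the part of the map it removes.
The outcome is a uniform map with \emph{arbitrary labels}, whose symmetries remain to be found.
This takes the classification of uniform maps on the sphere and the torus, algorithms for labeled cycles and labeled toroidal grids, and further algorithms for the projective plane and the Klein bottle.

\heading{Novelty of our approach.}
We first turn the darts of the map into vertices, so that the edges at each vertex have a canonical \emph{linear} order.
This order breaks all ties in a breadth-first search, and so the whole map can be contracted canonically onto any non-empty invariant set of vertices.
We contract onto the vertices of the rarest type.
This has two consequences.
First, the number of vertices drops geometrically, so each round can afford to rebuild everything from scratch.
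Second, labels can be made part of the type, so the process ends with a map whose \emph{labels are all equal}.
Euler's formula and elementary geometry then show that its group has few orbits.
A non-orientable map is handled by running the same algorithm twice on its double cover.

\heading{Borrowed ideas.}
The plan of reducing to a labeled map that looks the same at every vertex is from~\cite{HW,KMNZ}.
The description of the group of a non-orientable map as a centralizer in the group of its double cover is used in~\cite{KMNZ}.
Alternating contraction with the removal of parallel edges is the device behind the planar minimum spanning tree algorithm of Cheriton and Tarjan~\cite{CT}.
The sets we contract are graph Voronoi cells~\cite{Meh}; we list them by the usual tour of an embedded tree~\cite{Ber} and name them by sorting, as in the tree isomorphism test of~\cite{AHU}.
Ordered edges and a rule of keeping the rarest class occur in the quadratic canonical labeling algorithms of~\cite{OPP}.
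Lemma~\ref{lem:negative} is the familiar Hurwitz-type count (compare~\cite{Bab}), Lemma~\ref{lem:sphere} is a form of the principle behind~\cite{HT}, and Proposition~\ref{prop:generators} adapts the standard way of generating a group from a fundamental domain.
We prove what we need from these sources; the only results we quote are the textbook facts in Section~\ref{sec:prelim}.

\heading{Structure of the paper.}
Section~\ref{sec:prelim} fixes the definitions and Section~\ref{sec:overview} outlines the algorithm.
The reduction is the subject of Section~\ref{sec:reduction}, and the maps at which it stops are studied in Section~\ref{sec:irreducible}.
Section~\ref{sec:nonorientable} removes the orientation.
In Section~\ref{sec:complexity} we add up the running time and prove Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

We use the usual random access machine with words of logarithmic length.
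Permutations are stored as arrays and composed from right to left.

\heading{Oriented maps.}
An \emph{oriented map} is a triple $M=(D,R,L)$, where $R$ is a permutation of a finite set $D$ of \emph{darts}, $L$ is an involution of $D$ without fixed points, and $\langle R,L\rangle$ is transitive.
Its vertices, edges and faces are the cycles of $R$, $L$ and $RL$.
A dart $x$ leads from the vertex containing $x$ to the vertex containing $Lx$.
We write $m(x)$ for the length of the face containing $x$.
The closed walk $x,RLx,\dots,(RL)^{m(x)-1}x$ is a \emph{facial walk}, and the closed walk $x,Lx$ is a \emph{backtrack}.
Attaching a disc to every face gives a closed orientable surface.
Its genus $h$ satisfies Euler's formula $v(M)-e(M)+f(M)=2-2h$, where $v,e,f$ count vertices, edges and faces.
Isomorphisms are the bijections of darts that commute with $R$ and $L$, and $\Auto(M)$ is the group of automorphisms.
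By transitivity, an isomorphism is determined by the image of one dart.

\heading{Maps on all surfaces.}
As in~\cite{KMNZ}, the input is a quadruple $M=(F,\lambda,\rho,\tau)$, and $\|M\|=|F|$.
Here $F$ is the set of \emph{flags}, the permutations $\lambda,\rho,\tau$ and $\tau\lambda$ are involutions of $F$ without fixed points, and $\langle\lambda,\rho,\tau\rangle$ is transitive.
Vertices are the orbits of $\langle\rho,\tau\rangle$, edges those of $\langle\tau,\lambda\rangle$, and faces those of $\langle\rho,\lambda\rangle$.
The group $\Aut(M)$ consists of the permutations of $F$ that commute with $\lambda$, $\rho$ and $\tau$.
The group $\langle\rho\tau,\tau\lambda\rangle$ has two orbits if the surface is orientable, and one otherwise.
For genus $g$, the Euler characteristic is $2-2g$ in the first case and $2-g$ in the second.

\heading{Ordered maps.}
An \emph{ordered map} $X$ is an oriented map with no loops and at most three edges between any two vertices, together with
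\begin{itemize}
\item a label $\ell(v)\in\{0,\dots,v(X)\}$ for each vertex $v$, and
\item a numbering $v[1],\dots,v[\deg v]$ of the darts at each vertex $v$, with $R(v[i])=v[i+1]$ cyclically.
\end{itemize}
We call $\ind(v[i]):=i$ the \emph{index} of the dart $v[i]$, and write $v\cdot i$ for the vertex to which it leads.
A single vertex without edges counts as an ordered map with one face and genus $0$.
Isomorphisms of ordered maps must also preserve labels and indices.
We regard them as bijections of vertices and write $\Aut(X)$ for the automorphism group.

The size of $X$ is $\|X\|:=v(X)+2e(X)$.
By Euler's formula, a simple graph with $n$ vertices on the orientable surface of genus $h$ has at most $3n+6h$ edges~\cite{MT}.
Hence an ordered map of genus $h$ satisfies
\begin{equation}\label{eq:sparse}
\|X\|\le 19\,v(X)+36h.
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $u$ and $v$ be vertices of ordered maps $X$ and $Y$.
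At most one isomorphism $X\to Y$ takes $u$ to $v$.
In time $\calO(\|X\|+\|Y\|)$ we can find it or decide that there is none.
\end{lemma}

\begin{proof}
If $u\mapsto v$, then $u\cdot i\mapsto v\cdot i$ for all $i$.
Propagating this rule along a spanning tree of $X$ leaves at most one candidate, which we check.
\end{proof}

\heading{Truncation.}
Let $M=(D,R,L)$ be an oriented map and let $B\subseteq D$.
The ordered map $T(M,B)$ has vertex set $D$, with label $1$ on $B$ and $0$ elsewhere.
Its edges are the pairs of darts $\{x[1],(Lx)[1]\}$ for all $x\in D$, and $\{x[2],(Rx)[3]\}$ for all $x$ with $Rx\ne x$.
Geometrically, each vertex of $M$ of degree at least two is replaced by a small cycle around it.
Thus the surface is unchanged, and all degrees are $1$ or $3$.
The indexed edges record exactly $L$ and $R$.
Therefore the isomorphisms $T(M,B)\to T(M',B')$ are precisely the isomorphisms $M\to M'$ taking $B$ onto $B'$.
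We put $T(M):=T(M,\emptyset)$.

\heading{Standard facts.}
Besides Euler's formula, we use the following.
\begin{itemize}
\item[(F1)] Non-empty strings of total length $\calO(N)$ over $\{0,\dots,N\}$ can be sorted lexicographically in time $\calO(N)$~\cite[Section~3.2]{AHU}.
\item[(F2)] Every subset of $\mathbb N^k$ has finitely many minimal elements in the coordinatewise order (Dickson's lemma~\cite{Dic}).
\item[(F3)] The sphere is simply connected: in a spherical map, two walks with the same first and the same last vertex differ by a sequence of insertions and deletions of backtracks and facial walks~\cite[Chapter~4]{St1}.
\item[(F4)] A closed orientable surface that is locally isometric to the Euclidean plane is isometric to $\mathbb R^2/\Lambda$ for a lattice $\Lambda$~\cite[Chapter~2]{St2}.
\end{itemize}

\section{Overview of the algorithm}\label{sec:overview}

The \emph{type} of a vertex $v$ of degree $d$ in an ordered map is the string
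\[
\bigl(\ell(v),\ \ind(L(v[1])),\ m(v[1]),\ \dots,\ \ind(L(v[d])),\ m(v[d])\bigr).
\]
Isomorphisms preserve types.
An ordered map is \emph{irreducible} if all its vertices have the same type.
This is stronger than uniformity in~\cite{KMNZ}, which concerns face lengths only.

To compute generators of $\Aut(X)$ for an ordered map $X$, we proceed as follows.
\begin{enumerate}
\item Apply the reduction $\halve$ of Section~\ref{sec:reduction} until the map is irreducible. Call the result $U$.
\item Find generators of $\Aut(U)$ by the search in Proposition~\ref{prop:generators}.
\item Extend each generator to $X$ by Lemma~\ref{lem:rigid}.
\end{enumerate}
Taking $X=T(M)$ gives $\Auto(M)$ for an oriented map $M$.
None of these steps refers to the genus, which enters only in the analysis.

\section{From ordered maps to irreducible maps}\label{sec:reduction}

\begin{center}
\fbox{\begin{tabular}{rp{11.5cm}}
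{\bf Reduction:}&$\halve(X)$\\
{\bf Input:}&An ordered map $X$ that is not irreducible.\\
{\bf Output:}&An ordered map $X'$ of no larger genus, with $v(X')\le v(X)/2$ and $\Aut(X')\cong\Aut(X)$.
\end{tabular}}
\end{center}

\heading{Roots and trees.}
Among the types occurring in $X$, take one with the fewest vertices, choosing the lexicographically first in case of a tie.
Let $C$ be the set of its vertices, called \emph{roots}.
At each vertex outside $C$, select the dart of least index that leads to a vertex closer to $C$.
The edges of the selected darts form a spanning forest with exactly one root in each tree.

\heading{Tours.}
Put $s(x):=RLx$ if the dart $x$ belongs to a forest edge, and $s(x):=Rx$ otherwise.
The permutation $s$ arises from $R$ by multiplying on the right by the transpositions $(x\ \,Lx)$ of the forest edges, one at a time.
Since the forest has no cycle, each factor merges two cycles $(x,P)$ and $(Lx,Q)$ into the single cycle $(x,Q,Lx,P)$.
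Contracting the edge would merge them into $(Q,P)$.
Hence the darts at the vertices of any one tree form one cycle of $s$, and omitting the forest darts from this cycle gives the rotation at the contracted tree.

For $r\in C$, let $W_r$ be the cycle of the tree of $r$, written as a list beginning with $r[1]$.
If $x$ is the $p$-th entry of $W_r$, put $\rt(x):=r$ and $\pos(x):=p$.
Every dart of $X$ is determined by its root and position.

\heading{The new map.}
Let $r\ne r'$ be roots.
If $W_r$ contains a dart $x$ with $\rt(Lx)=r'$, the first such dart is the \emph{leader from $r$ to $r'$}.
Obtain $X'$ by contracting each tree to its root and deleting every remaining edge that contains no leader.
(The leaders from $r$ to $r'$ and from $r'$ to $r$ may lie on different edges; then both edges stay.)
Number the surviving darts at $r$ in the order in which they appear in $W_r$.

\heading{Labels.}
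For a dart $x$ of $X$, put $j(x):=0$ if $\rt(Lx)=\rt(x)$.
Otherwise, let $j(x)$ be the index in $X'$ of the leader from $\rt(x)$ to $\rt(Lx)$.
The \emph{record} of a dart $x=v[i]$ of $X$ is
\[
\bigl(\ell(v),\ i,\ \pos(Rx),\ \pos(Lx),\ j(x)\bigr),
\]
and the \emph{code} of a root $r$ is the concatenation of the records along $W_r$.
The label of $r$ in $X'$ is the lexicographic rank of its code among the distinct codes.
This completes the definition of $X'=\halve(X)$.

\begin{lemma}\label{lem:smaller}
$X'$ is an ordered map with $v(X')\le v(X)/2$, and its genus is at most that of $X$.
\end{lemma}

\begin{proof}
At least two types occur in $X$, so $|C|\le v(X)/2$.
Roots of adjacent trees are adjacent in $X'$, so $X'$ is connected.
It has no loops and at most two edges between any two vertices.
Contracting a forest does not change the surface.
Deleting an edge without disconnecting the graph lowers $e$ by one and $f$ by at most one, so by Euler's formula it does not raise the genus.
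\end{proof}

\begin{lemma}\label{lem:group}
Every isomorphism $X\to Y$ restricts to an isomorphism $\halve(X)\to\halve(Y)$.
Restriction to $C$ is a group isomorphism $\Aut(X)\to\Aut(X')$.
\end{lemma}

\begin{proof}
An isomorphism $\psi\colon X\to Y$ preserves types, distances and indices.
It therefore takes roots to roots, the forest to the forest, and $W_r$ entry by entry to $W_{\psi r}$.
So it preserves leaders, records, codes and ranks, which proves the first statement.
Restriction is injective on $\Aut(X)$ by Lemma~\ref{lem:rigid}.

For surjectivity, let $\varphi\in\Aut(X')$.
The roots $r$ and $\varphi r$ have the same label in $X'$, hence the same code.
Thus
\[
\rt(\psi x)=\varphi(\rt(x)),\qquad \pos(\psi x)=\pos(x)
\]
defines a permutation $\psi$ of the darts of $X$ which preserves records.
Let $x\in W_r$.
The darts $R\psi x$ and $\psi Rx$ both have root $\varphi r$ and position $\pos(Rx)$, so they are equal.
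The darts $L\psi x$ and $\psi Lx$ both have position $\pos(Lx)$.
If $j(x)=0$, both have root $\varphi r$.
If $j(x)=j>0$, then, with the dots taken in $X'$,
\[
\rt(L\psi x)=(\varphi r)\cdot j=\varphi(r\cdot j)=\varphi(\rt(Lx))=\rt(\psi Lx).
\]
Hence $\psi$ commutes with $R$ and $L$.
It preserves labels and indices, as these are part of the records.
Finally, it takes the first entry of $W_r$ to that of $W_{\varphi r}$, so it takes $r$ to $\varphi r$.
\end{proof}

\section{Irreducible maps}\label{sec:irreducible}

Let $U$ be an irreducible map of genus $h$ with $n$ vertices.
We show that $\Aut(U)$ has $\calO(h+1)$ orbits on vertices, and use this to find generators.
Everything in this section is trivial for $n=1$, so assume $n\ge2$.

All vertices have the same label and the same degree $d$, and there are numbers $\sigma(i)$ and $m_i$ such that, for every vertex $v$ and $1\le i\le d$,
\[
L(v[i])=(v\cdot i)[\sigma(i)]\qquad\text{and}\qquad m(v[i])=m_i.
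\]
Consequently, a permutation $\psi$ of the vertices is an automorphism, acting on darts by $v[i]\mapsto(\psi v)[i]$, as soon as
\begin{equation}\label{eq:commute}
\psi(v\cdot i)=(\psi v)\cdot i\qquad\text{for all $v$ and $i$.}
\end{equation}
Since there are no loops, $m_i\ge2$.
The map has $nd/2$ edges and $n\sum_i1/m_i$ faces, so Euler's formula becomes
\begin{equation}\label{eq:euler}
n(\kappa-1)=2h-2,\qquad\text{where}\quad \kappa:=\sum_{i=1}^d\Bigl(\frac12-\frac1{m_i}\Bigr).
\end{equation}

\begin{lemma}\label{lem:numbers}
There is an absolute constant $K$ such that, for all $d$ and all integers $m_1,\dots,m_d\ge2$, the following holds.
If $\kappa>1$, then $\kappa\ge1+1/K$.
If $\kappa=1$, then $\lcm(2,m_1,\dots,m_d)\le K$.
\end{lemma}

\begin{proof}
Entries $m_i=2$ affect neither statement, so discard them.
Every remaining term of $\kappa$ is at least $1/6$, so $d\ge7$ gives $\kappa\ge7/6$.
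Fix $d\le6$, and note that $\kappa$ is strictly increasing in each $m_i$.
By (F2), the tuples with $\kappa>1$ have finitely many minimal elements, so $\kappa$ attains a minimum on them.
The tuples with $\kappa=1$ are pairwise incomparable, so by (F2) there are finitely many.
\end{proof}

\subsection{Surfaces of negative Euler characteristic}

\begin{lemma}\label{lem:negative}
If $h\ge2$, then $n\le K(2h-2)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:euler} we have $\kappa>1$, and so $2h-2=n(\kappa-1)\ge n/K$.
\end{proof}

\subsection{Sphere}

\begin{lemma}\label{lem:sphere}
If $h=0$, then $\Aut(U)$ is transitive on vertices.
\end{lemma}

\begin{proof}
A walk is described by its first vertex $v$ and the word $w$ formed by the indices of its darts.
Write $v\cdot w$ for its last vertex.
The backtrack starting with $v[i]$ has the word $i\,\sigma(i)$.
The facial walk starting with $v[i]$ has length $m_i$, and in its word each letter $k$ is followed by $\sigma(k)+1$ modulo~$d$.
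Neither word depends on $v$.
So these words describe closed walks from every vertex, and inserting or deleting them inside a word $w$ does not change $v\cdot w$ for any $v$.

Let $u,v$ be vertices.
By (F3), $u\cdot w=u\cdot w'$ now implies $v\cdot w=v\cdot w'$, and conversely.
As $U$ is connected, $u\cdot w\mapsto v\cdot w$ is a well-defined permutation of the vertices.
It takes $u$ to $v$ and satisfies~\eqref{eq:commute}.
\end{proof}

\subsection{Torus}

\begin{lemma}\label{lem:torus}
If $h=1$, then $\Aut(U)$ has at most $K$ orbits on vertices.
\end{lemma}

\begin{proof}
We put a flat metric on the torus.
In a loopless toroidal map, a face of length $2$ is a disc between two distinct parallel edges.
Collapse these faces one by one, each onto a single edge; this changes neither the surface nor the set of vertices.
Give every other face the shape of a regular Euclidean polygon with unit sides.
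Each dart of $U$ is now a directed unit segment.
The corner between $v[i-1]$ and $v[i]$ belongs to the face containing $v[i]$, so its angle is $\alpha_i=\pi-2\pi/m_i$, also when $m_i=2$.
By~\eqref{eq:euler} we have $\kappa=1$, so the angles at every vertex add up to $2\pi\kappa=2\pi$.
By (F4), the surface is $\mathbb R^2/\Lambda$ for a lattice $\Lambda$.

Every dart $x$ thus has a direction $\theta(x)\in\mathbb R/2\pi\mathbb Z$.
Measuring angles in the sense of $R$, we have
\[
\theta(Lx)=\theta(x)+\pi,\qquad \theta(v[i])=\theta(v[i-1])+\alpha_i.
\]
Call vertices $u,v$ \emph{parallel} if $\theta(u[i])=\theta(v[i])$ for some $i$, or equivalently for all $i$.
By connectivity, any two directions differ by a multiple of $2\pi/\lcm(2,m_1,\dots,m_d)$.
By Lemma~\ref{lem:numbers}, there are at most $K$ classes of parallel vertices.

Let $u,v$ be parallel, and let $\psi$ be the translation of $\mathbb R^2/\Lambda$ taking $u$ to $v$.
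It carries the segment $u[i]$ onto $v[i]$, so $\psi(u\cdot i)=v\cdot i$.
The vertices $u\cdot i$ and $v\cdot i$ are again parallel, because their darts of index $\sigma(i)$ have the same direction.
Repeating this along walks from $u$, we see that $\psi$ takes every vertex to a vertex and satisfies~\eqref{eq:commute}.
Being injective, it is an automorphism.
Thus parallel vertices lie in one orbit.
\end{proof}

\subsection{Finding the generators}

\begin{proposition}\label{prop:generators}
For an irreducible map $U$ of genus $h$, one can find $\calO(h+1)$ generators of $\Aut(U)$, and a set of $\calO(h+1)$ vertices meeting every orbit, in time $\calO((h+1)^2\|U\|)$.
\end{proposition}

\begin{proof}
Start with $S=\emptyset$ and $A=\{a_0\}$ for any vertex $a_0$.
For each $a\in A$, including those added later, and each $i=1,\dots,d$, do the following once.
\begin{quote}
For every $b$ currently in $A$, test by Lemma~\ref{lem:rigid} whether an automorphism takes $b$ to $a\cdot i$.
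If one is found, add it to $S$.
If none is found, add $a\cdot i$ to $A$.
\end{quote}
The members of $A$ always lie in distinct orbits of $\Aut(U)$.
At the end, let $H=\langle S\rangle$.
The set $HA=\{\eta a:\eta\in H,\ a\in A\}$ contains all neighbors of $A$ and is $H$-invariant, so it contains all its own neighbors.
Hence it contains every vertex, and $A$ meets every orbit.
For $\psi\in\Aut(U)$, write $\psi a_0=\eta a$ with $\eta\in H$ and $a\in A$.
Then $a$ is in the orbit of $a_0$, so $a=a_0$, and $\psi=\eta$ by Lemma~\ref{lem:rigid}.
Thus $S$ generates $\Aut(U)$.

By Lemmas~\ref{lem:negative}--\ref{lem:torus}, the number $k=|A|$ is $\calO(h+1)$.
Since $nd\le\|U\|$ and $k\le n$, inequality~\eqref{eq:sparse} gives $|S|\le kd\le19k+36h=\calO(h+1)$.
There are at most $k^2d=\calO((h+1)^2)$ tests.
\end{proof}

\section{Reflections and non-orientable surfaces}\label{sec:nonorientable}

Let $M=(F,\lambda,\rho,\tau)$ be a map of genus $g$.
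Put $R:=\rho\tau$ and $L:=\tau\lambda$.
Then $\Aut(M)$ consists of the permutations of $F$ commuting with $R$, $L$ and $\tau$, and
\begin{equation}\label{eq:tau}
\tau R\tau=R^{-1},\qquad \tau L\tau=L.
\end{equation}

If $M$ is orientable, then $\langle R,L\rangle$ has two orbits $D$ and $\tau D$.
They carry oriented maps $M^+$ and $M^-$ of genus $g$, the two orientations of $M$.

\begin{lemma}\label{lem:orientable}
Let $M$ be orientable.
Every isomorphism $\psi$ from $M^+$ to $M^+$ or to $M^-$ extends to an automorphism of $M$ by $\psi(\tau x):=\tau\psi(x)$ for $x\in D$.
The group $\Aut(M)$ is generated by the extensions of generators of $\Auto(M^+)$ and of one isomorphism $M^+\to M^-$, if there is one.
\end{lemma}

\begin{proof}
The extension is a permutation of $F$ commuting with $\tau$.
On $\tau D$ it equals $\tau\psi\tau$, which commutes with $R$ and $L$ by~\eqref{eq:tau}.
Conversely, an automorphism of $M$ preserves or exchanges $D$ and $\tau D$, and it is the extension of its restriction to $D$.
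Those preserving $D$ form a subgroup of index at most two.
\end{proof}

If $M$ is non-orientable, then $\widetilde M:=(F,R,L)$ is an oriented map, the \emph{double cover} of $M$.
Each vertex, edge and face of $M$ splits into two cycles of $R$, $L$ and $RL=\rho\lambda$, respectively.
So $\widetilde M$ has Euler characteristic $2(2-g)$ and genus $g-1$.
Its group $G:=\Auto(\widetilde M)$ contains $\Aut(M)$, and we single out this subgroup by marking one of its orbits.

\begin{lemma}\label{lem:nonorientable}
Let $M$ be non-orientable. Fix $x\in F$ and put
\[
\Omega:=\{(\psi x,\psi\tau x):\psi\in G\},\qquad B:=\{y\in F:(y,\tau y)\in\Omega\}.
\]
Then $\Aut(M)=\Aut(T(\widetilde M,B))$.
Given $q$ generators of $G$, the set $B$ can be found in time $\calO((q+1)|F|)$.
\end{lemma}

\begin{proof}
Let $\psi\in G$.
By~\eqref{eq:tau}, also $\tau\psi\tau\in G$, so $\psi=\tau\psi\tau$ if and only if they agree at $x$.
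In other words, $\psi\in\Aut(M)$ if and only if $\psi\tau x=\tau\psi x$.
Hence $B$ is the orbit of $x$ under $\Aut(M)$, and $\Aut(M)$ preserves $B$.
Conversely, if $\psi\in G$ preserves $B$, then it agrees at $x$ with an element of $\Aut(M)$, and so equals that element.

The set $\Omega$ is the $G$-orbit of the pair $(x,\tau x)$, and we list it by a breadth-first search with the given generators.
A pair in $\Omega$ is determined by its first entry.
So there are at most $|F|$ pairs, and one array indexed by $F$ stores those already visited.
\end{proof}

\section{Complexity of the algorithm and summary}\label{sec:complexity}

\begin{lemma}\label{lem:round}
In time $\calO(\|X\|)$ one can test whether an ordered map $X$ is irreducible and, if it is not, compute $\halve(X)$.
\end{lemma}

\begin{proof}
Tracing the faces gives the types.
The types, and likewise the codes, are strings of total length $\calO(\|X\|)$ over $\{0,\dots,\|X\|\}$.
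Sorting the types by (F1) decides irreducibility and gives $C$.
One breadth-first search from $C$ gives all distances to $C$, and hence the forest.
Tracing $s$ gives the lists $W_r$.
One pass over these lists finds the leaders, and a second pass numbers the surviving darts and finds the values $j(x)$.
In both passes, the leaders from the current root are kept in a single array indexed by $C$, whose used entries are cleared after each list.
Sorting the codes gives the new labels.
\end{proof}

\begin{proposition}\label{prop:ordered}
Let $X$ and $Y$ be ordered maps of genus at most $g$ and size at most $N$.
In time $\calO((g+1)^2N)$ one can find $\calO(g+1)$ generators of $\Aut(X)$, and find an isomorphism $Y\to X$ or decide that there is none.
\end{proposition}

\begin{proof}
Let $X=X_0,X_1,\dots,X_t=U$ be obtained by applying $\halve$ until the map is irreducible.
By Lemma~\ref{lem:smaller} and~\eqref{eq:sparse},
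\[
\|X_i\|\le36(g+1)\,v(X_i)\le36(g+1)N/2^i.
\]
By Lemma~\ref{lem:round}, the whole sequence takes time $\calO((g+1)N)$.
The map $U$ has genus at most $g$ and size at most $N$.
Proposition~\ref{prop:generators} gives generators of $\Aut(U)$ and a set $A$ meeting all its vertex orbits.
By Lemma~\ref{lem:group}, restriction is an isomorphism $\Aut(X)\to\Aut(U)$.
So each generator has a unique extension to $X$, and these extensions generate $\Aut(X)$.
Lemma~\ref{lem:rigid} computes each of them in time $\calO(N)$ from the image of one vertex.

Reduce $Y$ in the same way, and let $y$ be any vertex that survives to the end.
If there is an isomorphism $Y\to X$, then by Lemma~\ref{lem:group} it takes $y$ to a vertex of $U$.
After composition with an automorphism of $X$, it takes $y$ into $A$.
It therefore suffices to apply Lemma~\ref{lem:rigid} to $Y$ and $X$ with the $\calO(g+1)$ pairs $(y,a)$, $a\in A$.
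\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the orbits of $\langle\rho\tau,\tau\lambda\rangle$ on $F$.
If there are two, apply Proposition~\ref{prop:ordered} to $T(M^+)$ and $T(M^-)$.
It gives generators of $\Auto(M^+)$ and an isomorphism $M^+\to M^-$ if one exists, and Lemma~\ref{lem:orientable} turns these into generators of $\Aut(M)$.

If there is one orbit, apply Proposition~\ref{prop:ordered} to $T(\widetilde M)$ to get $\calO(g+1)$ generators of $G$.
Compute $B$ by Lemma~\ref{lem:nonorientable}, and apply Proposition~\ref{prop:ordered} again to $T(\widetilde M,B)$ to get generators of $\Aut(M)$.

All these truncations are built in linear time and have genus at most $g$ and size at most $4\|M\|$.
The total time is therefore $\calO((g+1)^2\|M\|)$.
\end{proof}

\end{document}
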